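\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb E}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\enspace}
\newcommand{\claimproof}[1]{\par\smallskip\noindent\emph{Proof of Claim #1.}\enspace}
\title{Sharper Tur\'an Bounds for the Cartesian Product of Two Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Tur\'an number of the Cartesian product of two stars with $a\leq b$
leaves has order $n^{3/2}$. For $a\geq2$, Sun and Yuan found its leading
coefficient outside one congruence class. For $a<b$ in that class, they
gave the bounds $\frac12\sqrt{D+1/10}$ and $\frac12\sqrt{D+1/2}$, where
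$D=\lfloor a(a+b)/(a+1)\rfloor$. We prove the upper bound
$\frac12\sqrt{D+1/8+O(1/D)}$, which matches the known construction up to
the error term, and the upper bound $\frac12\sqrt{D+3/8}$ for every $D$.
We also determine the coefficient exactly for the $3\times3$ grid and for
the product of an edge and a star with an odd number of leaves.
\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. The
\emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an
$F$-free graph of order $n$.

Even when the order of magnitude of a bipartite Tur\'an number is known,
its leading coefficient usually is not. The classical exceptions include
$C_4$ \cite{Brown,ERS,KST}, the graphs $K_{2,t}$ \cite{FurediK2t}, and
$K_{3,3}$ \cite{Brown,FurediZar}. In each case an algebraic construction
meets a counting bound to first order.

We consider this question for Cartesian products. The graph $G\square H$
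has vertex set $V(G)\times V(H)$, and two pairs are adjacent when they
agree in one coordinate and are adjacent in the other. Brada\v{c}, Janzer,
Sudakov and Tomon \cite{Grid} showed that the product of a nontrivial tree
and a nontrivial path has Tur\'an number $\Theta(n^{3/2})$. Gao, Janzer,
Liu and Xu \cite{Gao} obtained a better constant for grids, and Wang and
Yang \cite{WangYang} extended the order of magnitude to any two nontrivial
trees.

Let $S_t=K_{1,t}$. For $1\leq a\leq b$, put
\[
 F_{a,b}=S_a\square S_b,\qquad
 D=\left\lfloor\frac{a(a+b)}{a+1}\right\rfloor .
\]
For $a=1$, Zhao, Cheng, Chi, Gy\H{o}ri, Tompkins and Wang \cite{Zhao}
bounded the coefficient of $n^{3/2}$ in $\ex(n,F_{1,b})$ from above by
$\sqrt b/2$, and by $2/\sqrt{11}\approx0.603$ when $b=2$. Their lower bound
is $\sqrt D/2$ for odd $b$ and slightly larger for even $b$. For $a\geq2$,
Sun and Yuan \cite{SY} proved that the coefficient equals $\sqrt D/2$ when
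$b\not\equiv2\pmod{a+1}$. When $2\leq a<b$ and $b\equiv2\pmod{a+1}$, they
gave the bounds $\frac12\sqrt{D+1/10}$ and $\frac12\sqrt{D+1/2}$. Neither
of their theorems covers the $3\times3$ grid $F_{2,2}$.

Call $(a,b)$ \emph{exceptional} if $1\leq a<b$ and $b\equiv2\pmod{a+1}$.
Our first theorem gives the coefficient for every other pair. The new cases
are $a=b=2$, where the coefficient is $1/\sqrt2$, and $a=1$ with $b\geq3$
odd.

\begin{theorem}\label{thm:exact}
If $1\leq a\leq b$ and $(a,b)$ is not exceptional, then
\[
 \ex(n,F_{a,b})=\left(\frac{\sqrt D}2+o(1)\right)n^{3/2}.
\]
\end{theorem}

Our main result shows that, in the exceptional class, the correct additive
term under the square root tends to $1/8$ as $D$ grows.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that every exceptional pair
$(a,b)$ satisfies
\begin{align*}
 \ex(n,F_{a,b})&\geq
 \left(\frac12\sqrt{D+\frac18-\frac1{10D}}-o(1)\right)n^{3/2},\\
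 \ex(n,F_{a,b})&\leq
 \left(\frac12\sqrt{D+\min\Bigl\{\frac38,\ \frac18+\frac{c_0}D\Bigr\}}
 +o(1)\right)n^{3/2}.
\end{align*}
\end{theorem}

The lower bounds come from the constructions of \cite{SY,Zhao}; the upper
bounds are our contribution. Theorem~\ref{thm:main} improves the previous
upper bound for every exceptional pair. The additive term obtained in the
proof in \cite{SY} lies between $4/9$ and $1/2$, and for $F_{1,2}$ the
coefficient $0.603$ of \cite{Zhao} drops below $0.587$. We have not
optimized $c_0$, which is large. We do not determine the coefficient
exactly for an individual exceptional pair, nor do we prove that the
corresponding limit exists.

Section~2 fixes notation and records the lower bounds. Section~3 proves the
upper bounds and identifies the ingredients taken from earlier work.

\section{Preliminaries and lower bounds}

Graphs are finite and simple. We write $N(v)$ and $d(v)$ for the
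neighbourhood and degree of $v$, and $q(u,w)=|N(u)\cap N(w)|$. For vertex
sets $A,A'$, the number of adjacent ordered pairs in $A\times A'$ is
$e(A,A')$. Ordered pairs of vertices may have equal entries. The notation
$o(\cdot)$ refers to $n\to\infty$ with $a,b$ fixed.

Following \cite{SY}, we describe $F_{a,b}$ by its \emph{centre} $o$, its
\emph{rows} $x_1,\ldots,x_a$, its \emph{columns} $y_1,\ldots,y_b$ and its
\emph{cells} $z_{ij}$. The centre is joined to all rows and columns, and
$z_{ij}$ is joined to $x_i$ and $y_j$. In particular
$F_{a,b}\subseteq K_{a+b,ab+1}$.

Put $X=a+b-1$. For an exceptional pair we have $X=(a+1)t$ and $D=at$ for an
integer $t\geq1$, and $t\geq2$ if $a\geq2$. Hence, for exceptional pairs,
\begin{equation}\label{eq:param}
 X\leq2D,\qquad a(a+b-k)=D-a(k-D-1)\ \text{ for all }k,\qquad
 D\geq2a\ \text{ if }a\geq2 .
\end{equation}

\subsection{Lower bounds in Theorems~\ref{thm:exact} and~\ref{thm:main}}

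Start from a $C_4$-free polarity graph. Replace a random proportion $x$ of
its vertices by independent sets, called fibres, of size $D+1$, and the
other vertices by fibres of size $D$. Replace each edge by a complete
bipartite graph, omitting a perfect matching if both fibres have size
$D+1$. This construction is analysed in \cite[Section~2.2]{Zhao} for $a=1$
and in \cite[Section~2.1]{SY} for $a\geq2$, with the following result.

\begin{lemma}[\cite{SY,Zhao}]\label{lem:lower}
Let $L_D(x)=D(D+2x-x^2)/[2(D+x)^{3/2}]$. The bound
$\ex(n,F_{a,b})\geq(L_D(x)-o(1))n^{3/2}$ holds with $x=0$ for all
$1\leq a\leq b$, and with every $x\in[0,1]$ for exceptional pairs.
\end{lemma}

The case $a=b=2$, $x=0$ is easy to check directly. In a copy of $F_{2,2}$,
each cycle $ox_iz_{ij}y_j$ would have two opposite vertices in one fibre.
At most one cell shares a fibre with $o$. Thus three of the four pairs
$x_i,y_j$ lie in a common fibre, which puts four vertices in a fibre of
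size two.

\begin{proof}[Proof of the lower bounds]
For Theorem~\ref{thm:exact}, use $L_D(0)=\sqrt D/2$. For
Theorem~\ref{thm:main}, put $y=1/D$. Then
\[
 4L_D(1/4)^2-D=\frac{32+y-4y^2}{4(4+y)^3}\geq\frac18-\frac y{10},
\]
because $4(4+y)^3(\frac18-\frac y{10})=32-1.6y-13.2y^2-4.3y^3-0.4y^4$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Codegree estimates}

We use the following estimates of Sun and Yuan. When $a=1$, we apply them
to $F_{2,b+1}\supseteq F_{1,b}$.

\begin{lemma}[{\cite[Lemma~2]{SY}}]\label{lem:SY}
For $2\leq a\leq b$ there is $c_1=c_1(a,b)$ such that every $F_{a,b}$-free
graph of order $n$ satisfies $\sum_vd(v)^2\leq c_1n^2$. Moreover, if
$d=d(v)>0$ and $0<\eta<1$, then at most $(c_1(\eta+1/d))^{1/a}d^2$ ordered
pairs of distinct neighbours of $v$ have a common neighbour $z\neq v$ with
$q(v,z)\leq\eta d$.
\end{lemma}

Let $G^*$ be an $F_{a,b}$-free graph. A vertex set is \emph{rich} if it has
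at least $2X+(a+1)(b+1)$ common neighbours in $G^*$. A rich set has at most
$X$ elements, since $F_{a,b}\subseteq K_{a+b,ab+1}$.

Given an auxiliary graph $H$ on $V(G^*)$, call a nonempty set \emph{local}
if any two of its vertices are at distance at most $2X$ in $H$. A
\emph{cherry} in a subgraph of $G^*$ is a triple $(u,v,w)$ with
$u,w\in N(v)$. It is \emph{bad} if, in that subgraph, $u$ and $w$ have a
common neighbour $z\neq v$ with $vz\notin E(H)$.

The next lemma is a variant of \cite[Lemma~4]{SY}, which also uses a graph
of pairs with large codegree. The form given here passes to subgraphs.

\begin{lemma}\label{lem:clean}
If $G^*$ has order $n$, then there are a graph $H$ and a spanning subgraph
$G_0\subseteq G^*$ with the following properties.
\begin{enumerate}
\item[(i)] $e(G_0)=e(G^*)-o(n^{3/2})$, and $G_0$ has $o(n^2)$ bad cherries.
\item[(ii)] Every local set is independent in $G_0$, and is rich if it has
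a common neighbour in $G_0$.
\item[(iii)] If $a=b=2$, then $G_0$ has no path $zxoyz'$ with
$\{o,z,z'\}$ local and $\{x,y\}$ rich.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain errors $\varepsilon n^{3/2}$ and $\varepsilon n^2$ in
(i) for each fixed $\varepsilon>0$ and large $n$. Choose $M$ large and then
$\eta>0$ small. Delete all edges at vertices of degree greater than
$M\sqrt n$. By Lemma~\ref{lem:SY}, this removes at most $c_1n^{3/2}/M$
edges. Let $H$ join distinct $v,z$ when $q(v,z)\geq\eta\sqrt n$ in the
remaining graph.

A vertex of degree at most $\sqrt{\eta n}$ is the middle of at most
$\eta n$ cherries. At every other vertex, apply Lemma~\ref{lem:SY} with
$\sqrt\eta$ in place of $\eta$. The number of bad cherries is at most
\[
 \bigl(\eta+M^2(2c_1\sqrt\eta)^{1/\max\{a,2\}}\bigr)n^2+Mn^{3/2}
 \leq\varepsilon n^2 .
\]
Further deletions cannot create bad cherries.

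Suppose that $v$ has $m=\lceil2XM/\eta\rceil$ neighbours in $H$, forming a
set $W$. Then $e(W,N(v))\geq2XM\sqrt n$, so at least $XM\sqrt n/m$ vertices
of $N(v)$ have $X$ or more neighbours in $W$. For large $n$, some $ab+1$ of
them share $X$ neighbours in $W$. Together with $v$ this gives
$K_{a+b,ab+1}$, a contradiction. Thus $H$ has bounded maximum degree, and
there are $O_{a,b,\varepsilon}(n)$ local sets, each of bounded size.

Delete all edges inside local sets. For each local set that is not rich,
delete the edges joining it to its common neighbours. This gives (ii) at a
cost of $O_{a,b,\varepsilon}(n)$ edges.

If $a=b=2$, consider in turn each ordered triple $(o,z,z')$ forming a local
set. If it lies on a path as in (iii), fix one and delete $ox$ and $oy$. A
surviving path $zx'oy'z'$ with $\{x',y'\}$ rich would avoid $x$ and $y$. It
would give a copy of $F_{2,2}$ in $G^*$ with centre $o$, rows $x,y'$ and
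columns $x',y$. The cells are $z$, $z'$ and new common neighbours of
$\{x,y\}$ and of $\{x',y'\}$. Hence (iii) holds after
$O_{a,b,\varepsilon}(n)$ more deletions.
\end{proof}

\subsection{A local inequality for blocks}

A \emph{block} is a local set with a common neighbour in $G_0$. Blocks are
rich and independent, and nonempty subsets of blocks are blocks. Put
\[
 \Gamma=D(D+1)\ \text{ if $(a,b)$ is exceptional},\qquad
 \Gamma=D^2\ \text{ otherwise}.
\]
The embedding in part (i) below is from \cite[proof of Lemma~3]{SY}, where
it extends an argument of \cite{Zhao}.

\begin{lemma}\label{lem:local}
Let $Q,B$ be blocks, and suppose that $B\subseteq N(v)$ in $G_0$ for some
$v\in Q$. Put $k=|B|$.
\begin{enumerate}
\item[(i)] If $k\geq a$ and $c=a+b-k$, then for some $0\leq i<a$, all but
at most $i$ vertices of $B$ have at most $c(a-i)$ neighbours in $Q$.
Moreover, $e(Q,B)\leq akc$.
\item[(ii)] $e(Q,B)\leq D(D+1)$. If $b\not\equiv2\pmod{a+1}$, then
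$e(Q,B)\leq D^2$.
\item[(iii)] $\sum_{u\in B}|N(u)\cap Q|^{-1}\geq k^2/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $Q$ and $B$ are disjoint, since $Q$ is independent.

(i) Note that $1\leq c\leq b$. If no such $i$ exists, there are distinct
$x_1,\ldots,x_a\in B$ such that $x_j$ has at least $jc$ neighbours in
$Q\setminus\{v\}$. Greedily assign to the $x_j$ disjoint sets of $c$ such
neighbours. Take $v$ as the centre and the $x_j$ as rows. As columns, take
$c$ new common neighbours of $Q$ and the other $b-c$ vertices of $B$. The
assigned vertices are the cells of the first $c$ columns, and new common
neighbours of $B$ are the remaining cells. This embeds $F_{a,b}$ in $G^*$,
a contradiction. Since $X=k+c-1\leq kc$, we also get
$e(Q,B)\leq iX+kc(a-i)\leq akc$.

(ii) We have $a(a+b)\leq(a+1)D+a$, with equality exactly when
$b\equiv2\pmod{a+1}$. Thus $a(a+b-D-1)\leq D$, with equality under the same
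condition. The function $a\ell(a+b-\ell)$ decreases for
$\ell\geq D+1>(a+b)/2$. It therefore suffices to bound $e(Q,B)$ by $D^2$ or
by $a\ell(a+b-\ell)$ for some $\ell\geq D+1$. By (i), we may assume
$k\leq D$.

Choose $u\in B$ for which $Q'=N(u)\cap Q$ has the largest size $\ell$. Then
$e(Q,B)\leq k\ell$. So we may assume $\ell\geq D+1$ and $k>ac$, where now
$c=a+b-\ell$. Apply (i) with $(u,B,Q')$ in place of $(v,Q,B)$. The
resulting $i$ is positive, because $v\in Q'$ has $k>ac$ neighbours in $B$.
Since $|Q\setminus Q'|\leq c-1$ and $i+c-1\leq ic$,
\[
 e(Q,B)\leq(i+c-1)k+\ell c(a-i)\leq a\ell c .
\]

(iii) Unless $a=b=2$, this follows from (ii) and Cauchy--Schwarz. Let
$a=b=2$, so that $X=3$ and $\Gamma=4$. The case $k=1$ is clear. By
Lemma~\ref{lem:clean}(iii), there are no two disjoint edges between $B$ and
$Q\setminus\{v\}$. For $k=2$, it follows that one of the two degrees into
$Q$ is $1$ or both are $2$. The sum is then at least $1$.

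Let $B=\{u_1,u_2,u_3\}$. If $u_1$ and $u_2$ both have neighbours in
$Q\setminus\{v\}$, they have a common one, say $z$. The path $u_3vu_1zu_2$
then contradicts Lemma~\ref{lem:clean}(iii). Hence two of the degrees equal
$1$, and the sum is at least $7/3>9/4$.
\end{proof}

\subsection{Partitions of neighbourhoods}

From now on, $G$ is a subgraph of $G_0$ containing at least a fixed
positive proportion of its vertices. We write $V=V(G)$ and $n=|V|$, and
take neighbourhoods in $G$. Thus $G$ has $o(n^2)$ bad cherries, and
Lemma~\ref{lem:local} holds in $G$.

Let $\Pi_u$ be the partition of $N(u)$ into the components of $H[N(u)]$.
Its parts are blocks, because a connected subset of size $X+1$ would be
local and hence rich. For $v\in N(u)$, let $\Pi_u(v)$ be the part
containing $v$. For $u,w\in N(v)$, define
\[
 s(v,u)=|\Pi_u(v)|,\qquad K_v(u,w)=\frac1{|\Pi_u(v)\cap\Pi_w(v)|}.
\]
Call $(u,w)$ \emph{good} if its common neighbours all lie in one part of
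$\Pi_u$ and in one part of $\Pi_w$. This holds whenever some cherry
$(u,v,w)$ is not bad. So only $o(n^2)$ cherries have ends that do not form
a good pair.

Reciprocal codegree weights appear in \cite{Gao}. The weights $K_v$, and
the idea of averaging two lower bounds for their sum, are from \cite{SY}.
We also put a weight $\omega$ on the ends of a cherry. This captures the
familiar fact that nearly extremal $C_4$-free graphs are pseudorandom;
compare \cite{KSV}.

\begin{lemma}\label{lem:count}
For every $\omega:V^2\to[0,2]$,
\begin{equation}\label{eq:count}
 \sum_v\sum_{u,w\in N(v)}\omega(u,w)K_v(u,w)
 \leq\sum_{u,w}\omega(u,w)+o(n^2).
\end{equation}
For every vertex $v$,
\begin{equation}\label{eq:two}
 K_v(u,w)\geq\frac1{\sqrt{s(v,u)s(v,w)}},\qquad
 \sum_{u,w\in N(v)}K_v(u,w)\geq
 \biggl(\sum_{u\in N(v)}\sqrt{\frac{s(u,v)}\Gamma}\biggr)^2 .
\end{equation}
The bounds \eqref{eq:two} remain true for any other partitions of the
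neighbourhoods into blocks.
\end{lemma}

\begin{proof}
For a good pair, $K_v(u,w)=1/q(u,w)$ at each common neighbour $v$. This
gives \eqref{eq:count}. The first bound in \eqref{eq:two} is immediate. For
$B\in\Pi_v$ and $w\in N(v)$, Lemma~\ref{lem:local}(iii) with $Q=\Pi_w(v)$
gives $\sum_{u\in B}K_v(u,w)\geq|B|^2/\Gamma$. By symmetry, the sum of
$K_v$ over $B\times B'$ is at least $(|B||B'|)^{3/2}/\Gamma$ for all
$B,B'\in\Pi_v$. Summing over $B$ and $B'$ proves the second bound.
\end{proof}

To find an analogue of the fibres in an arbitrary graph, we use the Jaccard
distance $J(Q,Q')=|Q\triangle Q'|/|Q\cup Q'|$. It is well known to be a
metric on nonempty finite sets, and it is less than $1$ exactly when the
sets meet. Since $|Q||Q'|\geq|Q\cap Q'||Q\cup Q'|$, we have
\begin{equation}\label{eq:cos}
 1-\frac{|Q\cap Q'|}{\sqrt{|Q||Q'|}}\geq1-\sqrt{1-J(Q,Q')}
 \geq\frac{J(Q,Q')}2 .
\end{equation}
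Families of sets may have repeated members. For a family $\mathcal Q$, let
$\Sigma(\mathcal Q)$ be the sum of $J(Q,Q')$ over ordered pairs of
intersecting members.

\begin{lemma}\label{lem:cluster}
Let $\delta>0$ and $0<\mu<1$. Let $\mathcal Q$ be a finite family of
nonempty finite sets in which every point lies in at least $\delta$
members. Then either
$\Sigma(\mathcal Q)\geq10^{-3}\mu\delta|\mathcal Q|$, or there is a
nonempty subfamily $\mathcal A$, with union $C$, such that every member of
$\mathcal A$ has size at least $0.99|C|$ and at most $\mu|\mathcal A|$
other members of $\mathcal Q$ meet $C$.
\end{lemma}

\begin{proof}
Put $\eta=1/200$, and let $\xi(Q)$ be the sum of $J(Q,Q')$ over the members
$Q'$ meeting $Q$. Call $Q$ \emph{tame} if $\xi(Q)<\eta\delta/2$, and
\emph{wild} otherwise. Fewer than $\delta/2$ members meet a given tame
member at distance at least $\eta$. Two tame members sharing a point are
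therefore within $\eta$ of a common member, and so within $2\eta$ of each
other. As $4\eta<1$, intersection is an equivalence relation on tame
members.

Let $\mathcal A$ be a class with union $C$. Call a member \emph{near}
$\mathcal A$ if it is within $\eta$ of some member of $\mathcal A$. No
member is near two classes, and each point of $C$ lies in at least
$\delta/2$ members near $\mathcal A$. If $Q\in\mathcal A$ and $Q'$ is near
$\mathcal A$, then $J(Q,Q')\leq3\eta$. Hence $Q'$ meets $Q$ and
$|Q'\setminus Q|\leq2|Q|J(Q,Q')$. Summing over these $Q'$ gives
\[
 \frac\delta2|C\setminus Q|\leq2|Q|\xi(Q)\leq\eta\delta|Q| ,
\]
so $|Q|\geq0.99|C|$.

We may thus assume that the union of each class $\mathcal A$ is met by more
than $\mu|\mathcal A|$ other members, which are necessarily wild. Suppose a
wild member $W$ meets $m$ of the unions. At most one class has a member
within $1/3$ of $W$. For each other class whose union meets $W$, at least
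$\delta/2$ near members meet $W$, all at distance at least $1/4$. Hence
$\xi(W)\geq(m-1)\delta/8$. Also $\xi(W)\geq\delta/400$, so
$808\,\xi(W)\geq(m+1)\delta$. Summing over the wild members gives
$808\,\Sigma(\mathcal Q)\geq\mu\delta|\mathcal Q|$.
\end{proof}

\subsection{Counting with clusters}

Let $P(G)$ be the number of ordered pairs of vertices with a common
neighbour. The next lemma is the main step in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
There are absolute constants $c_2,D_0>0$ with the following property. Let
$(a,b)$ be exceptional with $D\geq D_0$, and put $\delta=\frac12\sqrt{Dn}$.
Suppose that $G$ has minimum degree at least $\delta$ and that
\begin{equation}\label{eq:robust}
 P(G)-P(G-E)\leq\delta|E|/2\qquad\text{for every }E\subseteq E(G).
\end{equation}
Then, for large $n$,
\[
 4\sqrt{n/D}\;e(G)+\frac{16}D\bigl(n^2-P(G)\bigr)
 \leq\left(2+\frac1{8D}+\frac{c_2}{D^2}\right)n^2 .
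\]
\end{lemma}

The proof divides $V$ into clusters and a remainder. In the construction,
two fibres of size $D+1$ are joined by only $D(D+1)$ edges, and this loss
produces the constant $1/8$. A general graph may place all the missing
edges at one vertex, so that fewer pairs have a common neighbour. We show
that almost none of the pairs saved in this way have a common neighbour
elsewhere, so they can still be counted.

\begin{proof}
All constants implicit in $O(\cdot)$ in this proof are absolute. Put
$\mu=10^5/D$, and take $D_0$ large enough that $\mu\leq1/2$.

For $Z\subseteq V$, let $\mathcal Q_Z$ be the family of nonempty sets
$Q\cap Z$, indexed by the pairs $(u,Q)$ with $u\in V$ and $Q\in\Pi_u$. Each
$v\in Z$ lies in $d(v)\geq\delta$ members. Start with $Z=V$. As long as
$\mathcal Q_Z$ has a subfamily $\mathcal A$ as in Lemma~\ref{lem:cluster},
call its union $C$ a \emph{cluster} and remove $C$ from $Z$. From now on
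$Z$ is the final set, and $\vol(Z)=\sum_{v\in Z}d(v)$. Blocks have at most
$2D$ elements, so Lemma~\ref{lem:cluster} gives
\begin{equation}\label{eq:rest}
 \Sigma(\mathcal Q_Z)\geq50\,\delta\vol(Z)/D^2 .
\end{equation}
The \emph{pieces} are the clusters in order of removal, followed by $Z$.

The members of $\mathcal A$ pairwise intersect, and each lies in an
$H$-connected set of size at most $X$. Hence every cluster $C$ is local,
and $|C|\leq3D$. A vertex $u$ with a neighbour in $C$ is \emph{regular} for
$C$ if every part of $\Pi_u$ meeting $C$ gave a member of $\mathcal A$, and
\emph{irregular} otherwise. Denote these two sets of vertices by $R_C$ and
$I_C$, and put $m_C=|R_C|$. If $u\in R_C$, then $u$ has at least $0.99|C|$
neighbours in $C$, and no part of $\Pi_u$ meets both $C$ and a later piece.
Distinct members of $\mathcal A$ come from distinct vertices $u$, so
\[
 |I_C|\leq\mu|\mathcal A|\leq2\mu m_C\leq m_C .
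\]

A pair \emph{uses} a piece if it has a common neighbour there. Let $Y$
count the triples $(u,w,A)$ such that $(u,w)$ uses the piece $A$ and at
least one other piece.

\claim{1} $\sum_Cm_C^2\leq n^2+o(n^2)$ and $Y=O(n^2/D^2)$.

\claimproof{1} If a good pair uses a cluster $C$ and a later piece, then
both its entries lie in $I_C$. Hence $C$ is the last piece used by each
good pair in $R_C\times R_C$, which proves the first bound. It also follows
that $Y\leq2\sum_C|I_C|^2+o(n^2)=O(n^2/D^2)$. This proves Claim~1.

\medskip
Let $C,C'$ be clusters of size $D+1$. A vertex $u\in C$ is \emph{virtual}
for $C'$ if $|N(u)\cap C'|\leq|C'|/100$ and more than half of the vertices
of $C'$ are adjacent to all of $C\setminus\{u\}$. These vertices of $C'$
are the \emph{witnesses} for $u$. The other $D$ vertices of $C$ then lie in
$R_{C'}\cup I_{C'}$ and are not virtual for $C'$. So at most $2m_{C'}/D$
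vertices are virtual for $C'$.

For any cluster $C$, let $U_C$ consist of the vertices that have more than
$|C|/100$ neighbours in $C$ or are virtual for $C$. Then
$R_C\subseteq U_C$ and $|U_C\setminus R_C|=O(m_C/D)$. Put
$T_C=I_C\setminus U_C$ and
\[
 \mathcal P_C=(U_C\times R_C)\cup(R_C\times U_C)\cup
 \{(u,w):u\in T_C,\ (u,w)\text{ uses }C\}.
\]
The last set is disjoint from $U_C\times U_C$ and has at least
$\delta|T_C|$ elements.

For the rest of the proof, $s$ and $K_v$ refer to the partitions $\Pi'_u$
formed by the nonempty sets $N(u)\cap C$, for clusters $C$, and $Q\cap Z$,
for $Q\in\Pi_u$. All these sets are blocks. For a set $\mathcal P$ of
pairs, $\omega(\mathcal P)$ denotes the sum of $\omega$ over $\mathcal P$.

\claim{2} If $\omega:V^2\to[3/4,5/4]$ and $\omega(V^2)=n^2$, then
\[
 \sum_C\omega(\mathcal P_C)+\sum_{v\in Z}\sum_{u,w\in N(v)}
 \omega(u,w)K_v(u,w)
 \leq n^2-\frac{16}D\bigl(n^2-P(G)\bigr)+O(n^2/D^2).
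\]

\claimproof{2} Say that an edge set $E$ \emph{destroys} $(u,w,A)$ if
$(u,w)$ uses the piece $A$ in $G$ but not in $G-E$. By \eqref{eq:robust},
the set $E$ destroys at most $Y+\delta|E|/2$ triples.

Let $E_1$ consist of the edges $uz$ with $N(z)\cap C=\{u\}$ for some
cluster $C$ of size $D+1$. For such an edge, $E_1$ destroys $(z,w,C)$ for
every $w\in N(u)$. Thus $\delta|E_1|\leq Y+\delta|E_1|/2$. It follows that
$\delta|E_1|\leq2Y$ and that $E_1$ destroys at most $2Y$ triples.

Let $\Omega$ be the set of triples $(u,w,C')$ such that $u$ is virtual for
$C'$, $w\in R_{C'}$, and $(u,w)$ does not use $C'$. Up to reversal, these
give all the pairs in $\mathcal P_{C'}$ that do not use $C'$. By Claim~1,
$|\Omega|=O(n^2/D)$.

Take $(u,w,C')\in\Omega$, and let $C$ be the cluster of $u$. The vertex $w$
is adjacent to a witness for $u$, so $(u',w)$ uses $C'$ for every
$u'\in C\setminus\{u\}$. Note that $u'$ and $C'$ determine $u$. We discard
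four kinds of triples from $\Omega$, in order.

\begin{enumerate}
\item \emph{Some pair $(u',w)$ with $u'\in C\setminus\{u\}$ uses a second
piece.} There are at most $Y$ such triples. The remaining triples have
distinct pairs $(u,w)$.

\item \emph{The vertices $u,w$ have a common neighbour.} Each common
neighbour $z$ lies outside $C'$. As the triple is not of the first kind,
$N(z)\cap C=\{u\}$, and so $uz\in E_1$. Thus $E_1$ destroys a triple with
pair $(u,w)$. At most $2Y$ triples are discarded.

\item \emph{An edge of $E_1$ joins $w$ to $C'$.} Let $W_{C'}$ be the set of
such $w\in R_{C'}$, for each cluster $C'$ of size $D+1$. Then
$\sum|W_{C'}|\leq2|E_1|$. There are at most $2(D+1)|E_1|$ edges between the
sets $W_{C'}$ and their clusters $C'$. These edges destroy all triples
$(x,w,C')$ with $x\in R_{C'}$ and $w\in W_{C'}$. Hence
$\sum m_{C'}|W_{C'}|\leq(2D+3)Y$, and at most
$\sum(2m_{C'}/D)|W_{C'}|=O(Y)$ triples are discarded.

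\item \emph{Some triple $(w,u,C'')\in\Omega$ also survived the first three
steps.} Here $C''\neq C'$, since $u$ is regular for $C''$. Choose a witness
$v'\in C'$ for $u$ adjacent to $w$, and a witness $v''\in C''$ for $w$
adjacent to $u$. Since $wv',uv''\notin E_1$, the vertex $v'$ has a
neighbour $w'\neq w$ in the cluster of $w$, and $v''$ has a neighbour
$u'\neq u$ in $C$. Both $v'$ and $v''$ are common neighbours of $u',w'$, so
$(u',w',C')$ is counted by $Y$. This triple determines $u$. By the first
step, $C''$ is the only piece used by $(w',u)$, so the triple also
determines $C''$ and hence $w$. At most $Y$ triples are discarded.
\end{enumerate}

The surviving pairs and their reverses are all distinct and have no common
neighbour. A good pair that uses $Z$ receives total weight
$\sum_{v\in Z\cap N(u)\cap N(w)}K_v(u,w)=1$. Therefore, apart from terms of
total size $O(Y)+o(n^2)$, the left side of the claim counts each ordered
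pair at most once. At least $n^2-P(G)-2|\Omega|$ pairs are not counted at
all, and each has weight at least $3/4\geq16/D$. This proves Claim~2.

\medskip
We next assign weights to edges. For a cluster $C$ of size $k$, put
\[
 \Psi(C,u)=
 \begin{cases}
  \sqrt k,&u\in U_C,\\
  3|N(u)\cap C|/\sqrt D,&u\notin U_C.
 \end{cases}
\]
For $v\in N(u)\cap C$, put $\psi(v,u)=\Psi(C,u)/s(v,u)$. Then
\begin{equation}\label{eq:psi}
 \psi(v,u)\geq\min\biggl\{\frac{\sqrt k}{s(v,u)},\frac3{\sqrt D}\biggr\}
 \geq\min\biggl\{\frac1{\sqrt{s(v,u)}},\frac3{\sqrt D}\biggr\}.
\end{equation}
For $v\in N(u)\cap Z$, put
$\psi(v,u)=\frac12\bigl(s(v,u)^{-1/2}+\sqrt{s(u,v)/\Gamma}\bigr)$, and let
$\Psi(Z,u)$ be the sum of these weights over $v$. For pieces $A,A'$, write
$\Psi(A,A')=\sum_{u\in A'}\Psi(A,u)$.

Give a cluster \emph{type} $1$, $2$, $3$ or $4$ according as its size is at
most $D-1$, equal to $D$, equal to $D+1$, or at least $D+2$. Define a
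symmetric matrix $f=(f_{ij})$ by
\[
 f=\frac12\begin{pmatrix}-2&-1&0&1\\-1&0&1&0\\0&1&-2&-1\\1&0&-1&-2\end{pmatrix}
 \ \text{if }a=1,\qquad
 f=\frac12\begin{pmatrix}0&0&1&0\\0&0&1&0\\1&1&-2&1\\0&0&1&0\end{pmatrix}
 \ \text{if }a\geq2 .
\]
Let $x_1,\ldots,x_4\geq0$ have sum at most $1$. In both cases, using
$x_1x_4\leq x_1^2+x_4^2$ in the first, we have
\begin{equation}\label{eq:eighth}
 \sum_{i,j}f_{ij}x_ix_j\leq x_3(1-x_3)-x_3^2\leq\frac18 .
\end{equation}

\claim{3} For every piece $A$, and for clusters $C,C'$ of types $i,j$,
\[
 \Psi(Z,A)+\Psi(A,Z)\geq\frac{2e(Z,A)}{\sqrt{D+1}},\qquad
 \Psi(C,C')+\Psi(C',C)\geq\frac{2e(C,C')}{\sqrt{D+f_{ij}+O(1/D)}} .
\]

\claimproof{3} Let $v$ lie in a cluster $C$ of size $k$, and let
$B\in\Pi'_v$. Suppose that $h\geq D/2$ and that $e(Q,B)\leq h|B|$ for every
block $Q\ni v$. We first show that
\begin{equation}\label{eq:avg}
 \sum_{u\in B}\psi(v,u)\geq|B|/\sqrt h .
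\end{equation}
By Cauchy--Schwarz,
\[
 \Bigl(\sum_{u\in B}s(v,u)\Bigr)^2\leq k\sum_{z\in C}|N(z)\cap B|^2
 =k\sum_{w\in B}e(N(w)\cap C,B)\leq kh|B|^2 .
\]
Also $\psi(v,u)\geq h^{-1/2}\bigl(2-s(v,u)/\sqrt{kh}\bigr)$, by
\eqref{eq:psi}, the inequality $1/y\geq2-y$ for $y>0$, and
$2/\sqrt h\leq3/\sqrt D$. Summing over $B$ gives \eqref{eq:avg}.

By Lemma~\ref{lem:local}(ii) and \eqref{eq:param}, we may always take
$h=\Gamma/|B|$. Averaging \eqref{eq:psi} and \eqref{eq:avg} shows that, for
all pieces $A,A'$,
\[
 \Psi(A,A')\geq\frac12\sum_{v\in A}\sum_{u\in N(v)\cap A'}
 \biggl(\min\Bigl\{\frac1{\sqrt{s(v,u)}},\frac3{\sqrt D}\Bigr\}
 +\sqrt{\frac{s(u,v)}\Gamma}\biggr).
\]
For $A=Z$ this holds by definition. Add the corresponding bound for
$\Psi(A',A)$ and use
$\min\{s^{-1/2},3/\sqrt D\}+\sqrt{s/\Gamma}\geq2\Gamma^{-1/4}$. This proves
the first assertion.

For the second, put $k=|C|$ and $k'=|C'|$. For an edge $vu$ with $v\in C$
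and $u\in C'$, write $s=s(v,u)\leq k$ and $s'=s(u,v)\leq k'$.

\smallskip\noindent\emph{Case 1: $a=1$ and $(i,j)\neq(3,3)$.}
Lemma~\ref{lem:local}(i) gives $s+s'\leq2D+1$, so
$ss'\leq\min\{kk',\Gamma\}$. By \eqref{eq:psi} and the AM--GM inequality,
\[
 \psi(v,u)+\psi(u,v)\geq\min\{3/\sqrt D,\,2/\sqrt h\},\qquad
 h=\min\{\sqrt{kk'},\,\Gamma/\sqrt{kk'}\}.
\]
If $i+j\leq4$, then $h\leq(k+k')/2\leq D+(i+j-4)/2$. If $i+j=5$, then
$h\leq\sqrt\Gamma\leq D+1/2$. If $i+j\geq6$, then $k\geq D+i-2$ and
$k'\geq D+j-2$, so $h\leq D+(6-i-j)/2+O(1/D)$. These are the required
values of $f_{ij}$.

\smallskip\noindent\emph{Case 2: $a\geq2$ and $(i,j)\neq(3,3)$.}
If $|B|\geq D+2$, then Lemma~\ref{lem:local}(i) and \eqref{eq:param} give
$e(Q,B)\leq(D+2)(D-a)\leq D^2$. So \eqref{eq:avg} holds with $h=D^2/|B|$.
Without increasing the total weight, we may therefore replace $\psi(v,u)$ by
$\sqrt{s'}/D$ whenever $s'\geq D+2$, and $\psi(u,v)$ by $\sqrt s/D$
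whenever $s\geq D+2$.

If $s,s'\geq D+2$, both weights are now at least $1/\sqrt D$. If only
$s'\geq D+2$, their sum is at least
$\sqrt{s'}/D+1/\sqrt{s'}\geq2/\sqrt D$, and similarly if only $s\geq D+2$.
Finally, let $s,s'\leq D+1$. By \eqref{eq:psi}, the quantity
$\psi(v,u)^{-2}$ is at most $D$ for $i\leq2$, at most $D+1$ for $i=3$, and
at most $(D+1)^2/(D+2)\leq D+1/D$ for $i=4$. The same holds for
$\psi(u,v)$ and $j$. Convexity of $y^{-1/2}$ gives the assertion.

\smallskip\noindent\emph{Case 3: $i=j=3$.}
Since $D^2/(D+1)=D-1+O(1/D)$, it suffices to prove
\begin{equation}\label{eq:SS}
 \Psi(C,C')+\Psi(C',C)\geq2e(C,C')\sqrt{D+1}/D .
\end{equation}
We have $e(C,C')\leq D(D+1)$. Otherwise each cluster would contain a vertex
adjacent to all of the other, so both would be blocks, contrary to
Lemma~\ref{lem:local}(ii). Hence \eqref{eq:SS} holds if
$C\subseteq U_{C'}$ and $C'\subseteq U_C$.

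Let $C_0\subseteq C$ and $C_0'\subseteq C'$ consist of the vertices with
more than $(D+1)/100$ neighbours in the other cluster. Each of them
contributes $\sqrt{D+1}$ to the left side of \eqref{eq:SS}. Every other
vertex contributes at least $3/\sqrt D\geq2\sqrt{D+1}/D$ for each of its
edges to the other cluster. So \eqref{eq:SS} also holds if
\[
 2e(C_0,C_0')\leq D(|C_0|+|C_0'|).
\]
This inequality is true when $|C_0|+|C_0'|\leq2D$. By symmetry, the only
case left is $C_0=C\setminus\{u\}$, $C_0'=C'$ and $e(C_0,C')>D^2+D/2$.
Fewer than $D/2$ edges are then missing between $C_0$ and $C'$, so $u$ is
virtual for $C'$. Thus $C\subseteq U_{C'}$ and $C'\subseteq U_C$. This
proves Claim~3.

\medskip
Give $Z$ type $0$, and extend $f$ by $f_{0j}=f_{j0}=0$. Write $\tau(A)$ for
the type of a piece, and $\tau(u)$ for the type of the piece containing
$u$. Summing Claim~3 over all ordered pairs of pieces gives
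\begin{equation}\label{eq:edges}
 \frac{2e(G)}{\sqrt D}\leq\bigl(1+O(D^{-2})\bigr)
 \biggl[\sum_A\sum_u\Bigl(1+\frac{f_{\tau(A)\tau(u)}}{2D}\Bigr)\Psi(A,u)
 +\frac{\vol(Z)}{D^{3/2}}\biggr].
\end{equation}
Let $x=(x_0,\ldots,x_4)$ list the proportions of vertices of each type. Let
$\mathbf e_0,\ldots,\mathbf e_4$ be the standard basis of $\mathbb R^5$,
and set
\[
 \chi(u)=\mathbf e_{\tau(u)}-x,\qquad
 \omega(u,w)=1+\tfrac18\langle\chi(u),\chi(w)\rangle .
\]
Since $\|\chi(u)\|^2\leq2$ and $\sum_u\chi(u)=0$, Claim~2 applies to
$\omega$.

Consider a cluster $C$ of size $k$ and type $i$. Let $f_i$ be the $i$th row
of $f$, and put $\zeta=\sum_{u\in U_C}\chi(u)$. Then
$\omega(U_C\times U_C)=|U_C|^2+\|\zeta\|^2/8$. Applying AM--GM to each of
the two terms below gives
\begin{align*}
 2\sqrt{kn}\sum_{u\in U_C}\Bigl(1+\frac{f_{i\tau(u)}}{2D}\Bigr)
 &=2\sqrt{kn}\Bigl(1+\frac{\langle f_i,x\rangle}{2D}\Bigr)|U_C|
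   +\frac{\sqrt{kn}}D\langle f_i,\zeta\rangle\\
 &\leq\omega(U_C\times U_C)
   +kn\Bigl(1+\frac{\langle f_i,x\rangle}D+O(D^{-2})\Bigr).
\end{align*}
Only $O(m_C^2/D^2)$ pairs of $U_C\times U_C$ lie outside $\mathcal P_C$. A
vertex $u\in T_C$ has at most $3D/100$ neighbours in $C$, so
$4\sqrt n\,\Psi(C,u)\leq3\delta/4$. This is at most the weight of the pairs
of $\mathcal P_C$ with first entry $u$. Consequently
\begin{equation}\label{eq:C}
 2\sqrt n\sum_u\Bigl(1+\frac{f_{i\tau(u)}}{2D}\Bigr)\Psi(C,u)
 \leq\omega(\mathcal P_C)+kn\Bigl(1+\frac{\langle f_i,x\rangle}D\Bigr)
 +O\Bigl(\frac{kn+m_C^2}{D^2}\Bigr).
\end{equation}

For $v\in Z$, define the following sums over $N(v)$:
\[
 \alpha_v=\sum_us(v,u)^{-1/2},\qquad
 \beta_v=\sum_u\sqrt{s(u,v)/\Gamma},\qquad
 \Delta_v=\sum_{u,w}K_v(u,w)-\alpha_v^2 .
\]
By \eqref{eq:two}, $\Delta_v$ is the sum of the nonnegative terms
$K_v(u,w)-(s(v,u)s(v,w))^{-1/2}$, and $\alpha_v^2+\Delta_v\geq\beta_v^2$.
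Since $\omega\geq3/4$ and $\omega-1$ is positive semidefinite,
\[
 \sum_{u,w}\omega(u,w)K_v(u,w)\geq\alpha_v^2+\frac34\Delta_v
 \geq\frac{\alpha_v^2+\beta_v^2}2+\frac{\Delta_v}4
 \geq\sqrt n(\alpha_v+\beta_v)-n+\frac{\Delta_v}4 .
\]
Each ordered pair of intersecting members of $\mathcal Q_Z$ contributes the
left side of \eqref{eq:cos} to $\sum_{v\in Z}\Delta_v$. By \eqref{eq:rest},
\[
 \frac14\sum_{v\in Z}\Delta_v\geq\frac{\Sigma(\mathcal Q_Z)}8
 \geq\frac{4\delta\vol(Z)}{D^2}=\frac{2\sqrt n\vol(Z)}{D^{3/2}} .
\]
Therefore
\begin{equation}\label{eq:Z}
 2\sqrt n\biggl[\sum_u\Psi(Z,u)+\frac{\vol(Z)}{D^{3/2}}\biggr]
 \leq n|Z|+\sum_{v\in Z}\sum_{u,w\in N(v)}\omega(u,w)K_v(u,w).
\end{equation}

Multiply \eqref{eq:edges} by $2\sqrt n$, substitute \eqref{eq:C} and
\eqref{eq:Z}, and apply Claims~1 and~2. We obtain
\[
 4\sqrt{n/D}\;e(G)\leq2n^2+\frac{n^2}D\sum_{i,j}f_{ij}x_ix_j
 -\frac{16}D\bigl(n^2-P(G)\bigr)+O(n^2/D^2).
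\]
The lemma follows from \eqref{eq:eighth}.
\end{proof}

\subsection{Completion of the upper bounds}

By Lemma~\ref{lem:clean}(i), it suffices in each case to bound $e(G_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}: upper bound]
Take $G=G_0$. Average the two lower bounds given by \eqref{eq:two}, and
reverse the oriented edges in the second. This gives
\[
 \sum_v\biggl(\sum_{u,w\in N(v)}K_v(u,w)\biggr)^{1/2}
 \geq\frac12\sum_v\sum_{u\in N(v)}
 \biggl(\frac1{\sqrt{s(v,u)}}+\sqrt{\frac{s(v,u)}\Gamma}\biggr)
 \geq\frac{2e(G)}{\Gamma^{1/4}} .
\]
By Cauchy--Schwarz and \eqref{eq:count} with $\omega=1$, the left side is
at most $(1+o(1))n^{3/2}$. Since $\Gamma=D^2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the bound $3/8$]
Take $G=G_0$, with the partitions $\Pi_u$. For an oriented edge $(v,u)$,
define
\[
 \sigma(v,u)=
 \begin{cases}
  s(v,u),&s(u,v)\leq D,\\
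  2D+1-s(u,v),&s(u,v)\geq D+1,
 \end{cases}
\]
and now let $\psi(v,u)=\sigma(v,u)^{-1/2}$. Call $(v,u)$ \emph{large} if
$\sigma(v,u)\geq D+1$. In that case $\sigma(u,v)=2D+1-\sigma(v,u)$, so
$(u,v)$ is not large.

Let $\omega$ be positive and symmetric, with
$\omega(u,w)\leq2\omega(u',w)$ for all $u,u',w$. We show that
\begin{equation}\label{eq:min}
 \sum_{u,w\in N(v)}\omega(u,w)K_v(u,w)\geq
 \sum_{u,w\in N(v)}\frac{\omega(u,w)}{\min\{\sigma(v,u),\sigma(v,w)\}} .
\end{equation}
Fix $w\in N(v)$ and a part $B\in\Pi_v$ of size $k\geq D+1$. Then
$\sigma(v,\cdot)$ has the constant value $2D+1-k$ on $B$. Put
$W=\sum_{u\in B}\omega(u,w)$, and take $c,i$ from Lemma~\ref{lem:local}(i)
with $Q=\Pi_w(v)$. If $i\geq1$, then $a\geq2$ and $k>2a$, so each term of
$W$ is at most $2W/k\leq W/a$. For every value of $i$, it follows using
\eqref{eq:param} that
\[
 \sum_{u\in B}\omega(u,w)K_v(u,w)\geq\frac{(1-i/a)W}{c(a-i)}
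 =\frac W{ac}\geq\frac W{2D+1-k}.
\]
The same sum is also at least $W/s(v,w)$. These two estimates and symmetry
prove \eqref{eq:min} restricted to $B\times B'$ whenever one of the parts
$B,B'\in\Pi_v$ has size at least $D+1$. For the other pairs of parts it
holds term by term.

Put $r=\sqrt{1+1/D}-1<1/2$ and $\rho=r/(2+r)$. Let
$y_v=n^{-1/2}\sum_{u\in N(v)}\psi(v,u)$, and let $p_v$ be the proportion of
this sum coming from large oriented edges, with $p_v=0$ if $v$ is isolated.
For $0\leq\theta\leq1$, define
\[
 V_\theta=\{v:p_v>\theta\},\quad g(\theta)=\frac{|V_\theta|}n,\quad
 \chi_\theta=\mathbf1_{V_\theta}-g(\theta),\quad
 z_v(\theta)=\frac1{\sqrt n}\sum_{u\in N(v)}\psi(v,u)\chi_\theta(u).
\]
Below, $\E$ is the average over $v\in V$, and integrals without limits are
over $\theta\in[0,1]$.

The weight $\omega(u,w)=1+\chi_\theta(u)\chi_\theta(w)$ lies in $[3/4,2]$
and has total $n^2$. It satisfies the hypothesis of \eqref{eq:min}, since
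both $1+g^2$ and $1+(1-g)^2$ are at most $2(1-g+g^2)$. The reciprocal of
the minimum in \eqref{eq:min} is at least $\psi(v,u)\psi(v,w)$. It is at
least $1+r$ times this product if exactly one of $(v,u),(v,w)$ is large.
Combining \eqref{eq:count} with \eqref{eq:min} and integrating gives
\begin{equation}\label{eq:budget}
 \E\bigl[(1+\lambda_v)y_v^2\bigr]+\int\E\bigl[z_v(\theta)^2\bigr]
 \leq1+o(1),\qquad\lambda_v=\tfrac32rp_v(1-p_v).
\end{equation}

If neither orientation of an edge is large, its two weights sum to at least
$2/\sqrt D$. Otherwise they are $\psi=(D+1+j)^{-1/2}$ and
$\psi'=(D-j)^{-1/2}$ for some $0\leq j<D$. Both $(1+\rho)(\psi+\psi')$ and
$(1+r)\psi+\psi'$ increase with $j$ and equal $2/\sqrt D$ at $j=0$. Thus
$\gamma=2e(G)/(\sqrt D\,n^{3/2})$ is at most $\E[(1+\rho)y_v]$ and at most
$\E[(1+rp_v)y_v]$. In particular,
\begin{equation}\label{eq:gamma}
 \gamma\leq\E\bigl[(1+\tfrac14\rho+\tfrac34rp_v)y_v\bigr].
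\end{equation}

On every edge inside $V_\theta$, the orientations that are not large carry
at least half of the weight. Hence
\[
 \E\bigl[\mathbf1_{V_\theta}(v)
 \bigl(2(1-p_v)y_v-g(\theta)y_v-z_v(\theta)\bigr)\bigr]\geq0 .
\]
Integrate this inequality, multiply it by $3r/4$, and add it to
\eqref{eq:gamma}. With $h_v=\int_0^{p_v}(1-g)$ and
$\nu_v=\frac14\rho+\frac34rh_v$, the result is
\[
 \gamma\leq\E\bigl[(1+\lambda_v+\nu_v)y_v\bigr]
 -\frac{3r}4\int\E\bigl[\mathbf1_{V_\theta}(v)z_v(\theta)\bigr].
\]
By Cauchy--Schwarz and \eqref{eq:budget}, we have
$\gamma^2\leq(1+o(1))\Lambda$, where
\[
 \Lambda=\E\frac{(1+\lambda_v+\nu_v)^2}{1+\lambda_v}+\frac{9r^2}{16}\int g
 \leq1+\E\bigl[\lambda_v+2\nu_v+\nu_v^2\bigr]+\frac{9r^2}{16}\int g .
\]
Since $\rho\leq r/2$ and $0\leq h_v\leq1$, we have
$\nu_v^2\leq r^2(\frac1{64}+\frac34h_v)$. Moreover, $\E h_v=\int g(1-g)$
and $\E[p_v(1-p_v)]=\int(1-2\theta)g$. Substitute these, and maximize the
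integrand over $g$ for each $\theta$:
\begin{align*}
 \Lambda&\leq1+\frac\rho2+\frac{r^2}{64}
 +\int\Bigl[3r\Bigl(1-\theta+\frac{7r}{16}\Bigr)g
 -\frac34r(2+r)g^2\Bigr]\\
 &\leq1+\frac\rho2+\frac{r^2}{64}
 +3\rho\int\Bigl(1-\theta+\frac{7r}{16}\Bigr)^2\\
 &=1+\rho\Bigl(\frac32+\frac{43}{32}r+\frac{151}{256}r^2\Bigr)
 \leq1+\frac38\rho(2+r)^2=1+\frac3{8D}.
\end{align*}
The last inequality is equivalent to $r\leq8/11$. Therefore
$4e(G)^2\leq(D+3/8+o(1))n^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the bound $1/8+c_0/D$]
For bounded $D$ this follows from the preceding bound by taking $c_0$
large. So let $D$ be large. For a subgraph $G\subseteq G_0$ of order
$n\geq1$, define
\[
 \phi(G)=e(G)-\frac{4P(G)}{\sqrt{Dn}}-\kappa n^{3/2},\qquad
 \kappa=\frac{\sqrt D}4
 \Bigl(2+\frac1{8D}-\frac{16}D+\frac{c_2}{D^2}\Bigr)>0 .
\]
The conclusion of Lemma~\ref{lem:main} says exactly that $\phi(G)\leq0$.

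Let $n_0$ be the order of $G_0$. Suppose that
$\phi(G_0)\geq\varepsilon n_0^{3/2}$ for a fixed $\varepsilon>0$ and
arbitrarily large $n_0$. Choose a subgraph $G$ maximizing $\phi$. Then
$e(G)\geq\varepsilon n_0^{3/2}$, so Lemma~\ref{lem:SY} shows that $G$
contains a fixed positive proportion of the vertices. Comparing $\phi(G)$
with $\phi(G-E)$ gives \eqref{eq:robust}. Comparing it with $\phi(G-v)$,
and using $P(G-v)\leq P(G)\leq n^2$, gives
\[
 d(v)\geq\Bigl(\frac{3\kappa}2-\frac2{\sqrt D}-o(1)\Bigr)\sqrt n
 \geq\frac12\sqrt{Dn}.
\]
Lemma~\ref{lem:main} now gives $\phi(G)\leq0$, a contradiction.

Thus $\phi(G_0)\leq o(n_0^{3/2})$. Since $P(G_0)\leq n_0^2$,
\[
 \frac{2e(G_0)}{n_0^{3/2}}\leq
 \sqrt D\Bigl(1+\frac1{16D}+\frac{c_2}{2D^2}\Bigr)+o(1).
\]
The square of the main term is at most $D+1/8+c_0/D$ for an absolute
constant $c_0$. Together with the lower bounds in Section~2, this completes
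the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Grid} D. Brada\v{c}, O. Janzer, B. Sudakov and I. Tomon,
The Tur\'an number of the grid,
\emph{Bull. Lond. Math. Soc.} 55 (2023), 194--204.

\bibitem{Brown} W. G. Brown,
On graphs that do not contain a Thomsen graph,
\emph{Canad. Math. Bull.} 9 (1966), 281--285.

\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os,
On a problem of graph theory,
\emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{FurediK2t} Z. F\"uredi,
New asymptotics for bipartite Tur\'an numbers,
\emph{J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{FurediZar} Z. F\"uredi,
An upper bound on Zarankiewicz' problem,
\emph{Combin. Probab. Comput.} 5 (1996), 29--33.

\bibitem{Gao} J. Gao, O. Janzer, H. Liu and Z. Xu,
Extremal number of graphs from geometric shapes,
\emph{Israel J. Math.} 269 (2025).

\bibitem{KSV} P. Keevash, B. Sudakov and J. Verstra\"ete,
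On a conjecture of Erd\H{o}s and Simonovits: even cycles,
\emph{Combinatorica} 33 (2013), 699--732.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an,
On a problem of K. Zarankiewicz,
\emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{SY} Q. Sun and L.-T. Yuan,
On the Tur\'an number of the Cartesian product of two stars,
arXiv:2610.39486 (2026).

\bibitem{WangYang} L. Wang and C. Yang,
The Tur\'an number of the Cartesian product of trees via star-flip,
arXiv:2607.28295 (2026).

\bibitem{Zhao} X. Zhao, X. Cheng, C. Chi, E. Gy\H{o}ri, C. Tompkins and
Y. Wang, The Tur\'an number of the Cartesian product of a star and an edge,
arXiv:2604.11366 (2026).

\end{thebibliography}
\end{document}
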